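# Score first, break ties second: a short proof of the existence theorem for symmetric majority rules

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bubboloni and Gori determined when there is a minimal majority rule that is anonymous within subcommittees, neutral within subclasses and, optionally, reversal symmetric. We give a short, self-contained proof. An explicit score turns any symmetric rule into a minimal majority rule with the same symmetries. This removes majority from the problem, and what remains is a divisibility argument. Their theorem for arbitrary symmetry groups follows in a few more lines.

## 1. The theorem

There are $h\ge2$ voters and a set $N=\{1,\dots,n\}$ of $n\ge 2$ alternatives. A *ranking* is a strict linear order on $N$, viewed as the set of pairs $(x,y)$ with $x$ above $y$. Let $L$ be the set of rankings. A *profile* is a list $p=(p_1,\dots,p_h)\in L^h$ of ballots, and a *rule* is a map $F:L^h\to L$.

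**Majority.** For an integer $\nu$ with $h/2<\nu\le h$, let $M_\nu(p)$ be the set of pairs that belong to at least $\nu$ ballots. Let $\nu(p)$ be the least such $\nu$ for which $M_\nu(p)$ is contained in a ranking. It exists because $M_h(p)\subseteq p_1$. A rule $F$ is a *minimal majority rule* if $F(p)\supseteq M_{\nu(p)}(p)$ for all $p$.

**Symmetry.** Let $G=S_h\times S_n\times\{\pm1\}$. An element $g=(\varphi,\psi,\varepsilon)$ acts on relations $R\subseteq N\times N$ by renaming the alternatives and, if $\varepsilon=-1$, reversing all pairs:

$$
gR=\begin{cases}\{(\psi x,\psi y):(x,y)\in R\}&\text{if }\varepsilon=1,\\ \{(\psi y,\psi x):(x,y)\in R\}&\text{if }\varepsilon=-1.\end{cases}
$$

It acts on profiles by $(gp)_{\varphi(i)}=g\,p_i$. For a subgroup $U\le G$, a rule $F$ is *$U$-symmetric* if

$$F(gp)=gF(p)\tag{1}$$

for all $g\in U$ and all $p$.

Partition the voters into subcommittees $B_1,\dots,B_s$ of sizes $b_1,\dots,b_s$, and the alternatives into subclasses of sizes $c_1,\dots,c_t$. Let $V\le S_h$ consist of the permutations preserving each subcommittee, and $W\le S_n$ of those preserving each subclass. A rule is:

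- *anonymous within subcommittees* if (1) holds for all $g=(\varphi,\mathrm{id},1)$ with $\varphi\in V$;
- *neutral within subclasses* if (1) holds for all $g=(\mathrm{id},\psi,1)$ with $\psi\in W$;
- *reversal symmetric* if (1) holds for $g=(\mathrm{id},\mathrm{id},-1)$.

**Theorem A** (Bubboloni and Gori [3]). *Let $d=\gcd(b_1,\dots,b_s)$.*

*(i) A minimal majority rule that is anonymous within subcommittees and neutral within subclasses exists if and only if*
$$\gcd\big(d,\operatorname{lcm}(c_1!,\dots,c_t!)\big)=1.$$

*(ii) Such a rule that is also reversal symmetric exists if and only if*
$$\gcd\big(d,\operatorname{lcm}(2,c_1!,\dots,c_t!)\big)=1.$$

## 2. Previous work and what is new

The condition $\gcd(h,n!)=1$ goes back to Moulin [1], who studied social choice functions. Bubboloni and Gori [2] proved part (i) for one subcommittee and one subclass. In [3] they proved Theorem A, deducing it from two more general results:

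- A $U$-symmetric minimal majority rule exists exactly when $U$ is "regular" [3, Theorem 11]. The hard step extends the majority relation to a ranking that is reversed by a given involution. It takes five auxiliary lemmas, a construction of the upper half of the ranking, and a verification in eight cases [3, Section 8].
- Regularity can be tested through cycle types and prime powers [3, Theorem 12]. This test is then worked out for partitions [3, Lemma 13 and Theorem 14].

Related group-theoretic treatments of tie-breaking appeared later [4, 5]. The proof in [3] is the simplest proof of the full theorem that I know of. I had no access to the literature beyond [3], so I cannot rule out a simplification unknown to me.

**The contribution here is the proof.** It replaces both steps above.

1. One formula converts any $U$-symmetric rule into a $U$-symmetric minimal majority rule (Lemma 1). The formula is the same for every $U$. It needs no information about stabilizers, involutions or the parity of $n$.
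2. One divisibility observation, applied twice, replaces regularity and the cycle-type test.

The remaining ingredients are known. The score in Lemma 1 is Copeland's "wins minus losses" [6], applied to a transitive closure. Lemma 2 is the standard construction of equivariant maps, also used in [2, 3]. Necessity uses the classical Condorcet-type cyclic profiles, as does [3]. Everything needed is proved below, apart from Lagrange's theorem and the fact that orbits form a partition.

## 3. The proof

### Majority imposes no extra condition

**Lemma 1.** *Let $U\le G$. If there is a $U$-symmetric rule $T$, then there is a $U$-symmetric minimal majority rule.*

*Proof.* Let $D(p)$ be the transitive closure of $M_{\nu(p)}(p)$. It is contained in a ranking, so it is a strict partial order. Give each alternative the score

$$\sigma_p(x)=\#\{z:(x,z)\in D(p)\}-\#\{z:(z,x)\in D(p)\}.$$

Let $F(p)$ be the ranking by decreasing score, with ties broken by $T(p)$:

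$$
(x,y)\in F(p)\iff \sigma_p(x)>\sigma_p(y)\ \text{ or }\ \big[\sigma_p(x)=\sigma_p(y)\text{ and }(x,y)\in T(p)\big].\tag{2}
$$

*$F$ is a minimal majority rule.* Let $(x,y)\in D(p)$. In the partial order $D(p)$, everything below $y$ is below $x$, and so is $y$ itself. Also, everything above $x$ is above $y$. Hence $\sigma_p(x)>\sigma_p(y)$. Thus $F(p)\supseteq D(p)\supseteq M_{\nu(p)}(p)$.

*$F$ is $U$-symmetric.* Let $g=(\varphi,\psi,\varepsilon)\in U$. The ballots of $gp$ are $gp_1,\dots,gp_h$ in some order, so $M_\nu(gp)=gM_\nu(p)$ for every $\nu$. Since $g$ permutes the rankings and preserves inclusion, $\nu(gp)=\nu(p)$. Renaming and reversing commute with transitive closure, so $D(gp)=gD(p)$. Therefore

$$\sigma_{gp}(\psi x)=\varepsilon\,\sigma_p(x).$$

We also have $T(gp)=gT(p)$. So passing from $p$ to $gp$ renames both the score comparison and the tie-break in (2) by $\psi$, and reverses both if $\varepsilon=-1$. That is, $F(gp)=gF(p)$. ∎

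### Symmetric rules are built one orbit at a time

Write $U_p=\{g\in U:gp=p\}$. A group *fixes* a ranking if all its elements do.

**Lemma 2.** *A $U$-symmetric rule exists if and only if, for each profile $p$, the group $U_p$ fixes some ranking.*

*Proof.* If $T$ is $U$-symmetric, then $U_p$ fixes $T(p)$ by (1).

Conversely, choose one profile $p$ in each $U$-orbit and a ranking $q_p$ fixed by $U_p$. Set $T(gp)=gq_p$ for $g\in U$. This is well defined: if $gp=g'p$, then $g^{-1}g'\in U_p$, so $gq_p=g'q_p$. It is $U$-symmetric because $T(g'gp)=g'gq_p=g'T(gp)$. ∎

### Proof of Theorem A

Put $\Gamma=W\times\{1\}$ in case (i) and $\Gamma=W\times\{\pm1\}$ in case (ii), and let $U=V\times\Gamma$. If (1) holds at all profiles for two group elements, it holds for their product. So the required symmetries amount to $U$-symmetry.

Since $|W|=c_1!\cdots c_t!$, the number $|\Gamma|$ has the same prime divisors as the least common multiple in the statement. By Lemma 1, both parts therefore reduce to one claim:

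$$\text{a }U\text{-symmetric rule exists}\iff\gcd(d,|\Gamma|)=1.$$

An element $(\varphi,\gamma)\in V\times\Gamma$ acts on a ranking $q$ through $\gamma$ alone, and we write $\gamma q$ for the result. Note that $(\psi,1)$ fixes a ranking only if $\psi=\mathrm{id}$, since $\psi$ must fix the alternative in each position.

**Necessity.** Suppose a prime $\ell$ divides both $d$ and $|\Gamma|$. If some subclass has at least $\ell$ elements, let $\gamma=(\psi,1)$, where $\psi$ is an $\ell$-cycle in that subclass. Otherwise $\ell\nmid|W|$, so we are in case (ii) with $\ell=2$, and we let $\gamma=(\mathrm{id},-1)$. Either way, $\gamma\in\Gamma$ has order $\ell$ and fixes no ranking.

As $\ell$ divides every $b_j$, there is $\varphi\in V$ whose cycles all have length $\ell$. Take any ranking $q$, and give the successive voters in each cycle the ballots $q,\gamma q,\dots,\gamma^{\ell-1}q$. Then $(\varphi,\gamma)$ fixes this profile but fixes no ranking. By Lemma 2, there is no $U$-symmetric rule.

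**Sufficiency.** Suppose $\gcd(d,|\Gamma|)=1$. Fix a profile $p$, and let $K$ be the projection of $U_p$ to $\Gamma$. By Lemma 2, it suffices to show that $K$ fixes a ranking. Recall that a group acts *freely* if no element other than the identity has a fixed point. We claim:

$$\text{every subgroup }J\le K\text{ that acts freely on }L\text{ is trivial.}\tag{3}$$

Let $m_j(q)$ be the number of voters in $B_j$ with ballot $q$. If $(\varphi,\gamma)\in U_p$, then $\varphi$ permutes $B_j$ and $p_{\varphi(i)}=\gamma p_i$, so $m_j(\gamma q)=m_j(q)$. Thus $m_j$ is constant on each $J$-orbit in $L$. These orbits all have size $|J|$, so $|J|$ divides $\sum_q m_j(q)=b_j$ for every $j$. Hence $|J|$ divides $d$. It also divides $|\Gamma|$, which proves (3).

The kernel of the homomorphism $K\to\{\pm1\}$, $(\psi,\varepsilon)\mapsto\varepsilon$, acts freely on $L$, as noted above. By (3) it is trivial, so $|K|\le2$. If $|K|=1$, then $K$ fixes every ranking. If $|K|=2$, then by (3) it does not act freely, so its one nonidentity element fixes a ranking. ∎

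## 4. Arbitrary symmetry groups

The two lemmas also give the general existence theorem of [3]. Let $\rho_0\in S_n$ be the permutation $r\mapsto n+1-r$. In [3], a subgroup $U\le G$ is called *regular* if for every profile $p$ there is a conjugate $\psi_*$ of $\rho_0$ such that

$$U_p\subseteq\big(S_h\times\{\mathrm{id}\}\times\{1\}\big)\cup\big(S_h\times\{\psi_*\}\times\{-1\}\big).\tag{4}$$

**Theorem B** ([3], Theorem 11 and the existence part of Theorem 7). *For every $U\le G$, the following are equivalent:*

*(a) $U$ is regular;*

*(b) there is a $U$-symmetric rule;*

*(c) there is a $U$-symmetric minimal majority rule.*

*Proof.* For $u\in S_n$, let $q_u$ be the ranking that lists $u(1),\dots,u(n)$ from top to bottom. Every ranking has this form for exactly one $u$. We have
$$(\varphi,\psi,1)\,q_u=q_{\psi u},\qquad(\varphi,\psi,-1)\,q_u=q_{\psi u\rho_0}.$$
So the stabilizer of $q_u$ in $G$ is exactly the right side of (4) with $\psi_*=u\rho_0u^{-1}$. Regularity therefore says precisely that each $U_p$ fixes a ranking. Lemma 2 gives (a)⇔(b), Lemma 1 gives (b)⇒(c), and (c)⇒(b) is immediate. ∎

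The counting formulas and the cycle-type test in [3] are not part of Theorem A or B. They are neither used nor reproved here.

## 5. Two by-products

**An explicit rule for a committee with a president.** The rule $T(p)=p_h$ is neutral, reversal symmetric, and anonymous among the voters $1,\dots,h-1$. Formula (2) then gives a minimal majority rule with the same symmetries: *rank by the score $\sigma_p$ and let the president break ties.* This is an explicit form of the existence statement [3, Corollary 16], valid for all $h$ and $n$, and it requires no enumeration of orbits.

**Other constraints.** Lemma 1 uses only two properties of $R(p)=M_{\nu(p)}(p)$: each $R(p)$ is contained in a ranking, and $R(gp)=gR(p)$ for $g\in U$. Theorems A and B therefore remain true when minimal majority is replaced by the requirement $F(p)\supseteq R(p)$, for any family of relations with these two properties.

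## References

No result from these works is used in the proofs. Items [4]–[6] and the journal details of [3] are cited from memory. Statement numbers for [3] follow the arXiv source.

1. H. Moulin, *The Strategy of Social Choice*, North-Holland, 1983.
2. D. Bubboloni and M. Gori, Anonymous and neutral majority rules, *Social Choice and Welfare* 43 (2014), 377–401.
3. D. Bubboloni and M. Gori, Symmetric majority rules, arXiv, March 2015; *Mathematical Social Sciences* 76 (2015).
4. D. Bubboloni and M. Gori, Breaking ties in collective decision-making, *Decisions in Economics and Finance* 44 (2021).
5. O. Doğan and A. E. Giritligil, Anonymous and neutral social choice: a unified framework for existence results, maximal domains and tie-breaking, *Review of Economic Design* 26 (2022).
6. A. H. Copeland, A "reasonable" social welfare function, seminar notes, University of Michigan, 1951.
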